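\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\title{A short proof of decoupling for a spherical spin glass\\ with correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbier and S\'aenz proved that, throughout the high-temperature phase of the spherical spin glass with rotationally invariant couplings, the Gibbs measure is close in total variation to one in which a given spin is gaussian and independent of the others. We prove their theorem, with the same rate and an explicit constant, by solving a first-order linear differential equation for the Gibbs density along the lines parallel to that spin. No free energy formula, interpolation or moment bound for the spins is needed. Separately, one integration by parts makes the rate explicit in terms of the spectrum and leads to a Poincar\'e inequality in the whole phase.
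\end{abstract}

\section{Introduction}

A basic prediction of mean-field spin glass theory is that, at high temperature, any fixed number of spins become independent as the system grows. For independent couplings this is classically proved by the cavity method \cite{talagrand}. Other approaches to the local behaviour of such models use Stein's method \cite{chatterjee}, several cavity sites at once \cite{wee}, or contiguity \cite{mordecki}. For the spherical model on a lattice, the local limit can be found by conditioning a gaussian field on its norm and applying a local limit theorem \cite{aru}.

For the spherical model with rotationally invariant couplings, the limiting free energy is due to Guionnet and Ma\"ida \cite{guionnet}, and decoupling is the main theorem of Barbier and S\'aenz \cite{barbier}. Their proof, the only one we know of, interpolates between the original and the decoupled Hamiltonians. The difference of the two must then be estimated under both Gibbs measures, so the concentration of the norm and of the energy has to be established for each. This difference also contains the square of a spin, which calls for uniform moment bounds. These are deduced from exponential concentration of the energy, which in turn rests on the formula of \cite{guionnet}.

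Here we give a proof that avoids this chain of estimates. The two Hamiltonians agree on the hyperplane where the chosen spin vanishes. On each line perpendicular to it, the Gibbs density solves the differential equation of a gaussian density up to an error term. We solve this equation starting from the hyperplane. Integrating the gaussian tail absorbs the unbounded factor, and what remains is a mean under the original measure alone. The entire proof consists of formula \eqref{eq:score}, Lemmas~\ref{lem:norm} and~\ref{lem:line}, and Section~\ref{sec:proof-main}. The rest of the paper supplies complements that this proof does not use: a rate for the convergence of the energy, obtained without \cite{guionnet}, and a form of the variance bound of \cite{barbier} valid in the whole phase.

The tools are classical. Comparing densities through their logarithmic derivatives is the idea of Stein's density approach \cite{ley}, and Chatterjee \cite{chatterjee} already used Stein's method in place of a cavity argument. Lemma~\ref{lem:line} is an elementary $L^1$ case of the weighted Hardy inequality \cite{muckenhoupt}. Our contribution is to notice that, anchored at the origin, it produces exactly the decoupled measure of \cite{barbier} on all of $\R^N$. In the complements, testing an integration by parts identity against the quantity to be bounded is in the spirit of \cite{chatterjee-conc}. The variance bound uses the Bakry--\'Emery method \cite{bgl}, applied to spherical spin glasses at sufficiently high temperature in \cite{gheissari}, and Bobkov's separation of radius and direction \cite{bobkov}.

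\section{The model and notation}\label{sec:setting}

We work in the setting of \cite{barbier}, with $N\geq2$. The coupling matrix has Haar distributed eigenvectors and eigenvalues $\gamma_1,\dots,\gamma_N$, which may depend on $N$.

\begin{hypothesis}[Spectrum]\label{hyp}
All eigenvalues lie in a fixed interval $[0,\tilde\gamma]$, and $\rho_N:=N^{-1}\sum_{i\leq N}\delta_{\gamma_i}$ converges to a probability measure $\rho$ in the $1$-Wasserstein distance $W_1$.
\end{hypothesis}

This is assumed throughout. Write a configuration in the eigenbasis as $s=g/\|g\|\in S^{N-1}$, with $g\in\R^N\setminus\{0\}$. The Hamiltonian and the intensive energy are
\[
H_N(g):=Nh_N,\qquad h_N:=\sum_{i\leq N}\gamma_i\frac{g_i^2}{\|g\|^2}\in[0,\tilde\gamma].
\]
At inverse temperature $\theta$, the Gibbs mean $\langle\cdot\rangle$ is the expectation under the probability density
\[
p(g)\propto\exp\big(-\|g\|^2/2+\theta H_N(g)\big)\qquad\text{on }\R^N.
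\]

For $z\notin[0,\tilde\gamma]$ let $S_\rho(z):=\int(z-\gamma)^{-1}\rho(d\gamma)$, and let $S_{min}$ and $S_{max}$ be its limits as $z\uparrow0$ and $z\downarrow\tilde\gamma$. The \emph{high-temperature region} is $T_\rho:=(S_{min}/2,S_{max}/2)\setminus\{0\}$. For $\theta\in T_\rho$ there is a unique $z\notin[0,\tilde\gamma]$ with $S_\rho(z)=2\theta$. Set
\[
v:=z-\frac1{2\theta},\qquad a_N:=\big\langle(h_N-v)^2\big\rangle,\qquad \tilde a_N:=\frac1{\sqrt N}+\sqrt{a_N},
\]
so that $v$ is the $R$-transform of $\rho$ at $2\theta$. Finally, put
\[
\lambda(\gamma):=1+2\theta(v-\gamma)=2\theta(z-\gamma),\qquad \lambda_i:=\lambda(\gamma_i).
\]
For every $\gamma\in[0,\tilde\gamma]$, the number $z-\gamma$ is non-zero and has the sign of $S_\rho(z)=2\theta$. Hence
\begin{equation}\label{eq:kappa}
\kappa:=\min_{\gamma\in[0,\tilde\gamma]}\lambda(\gamma)>0\qquad\text{and}\qquad\int\frac{\rho(d\gamma)}{\lambda(\gamma)}=\frac{S_\rho(z)}{2\theta}=1.
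\end{equation}
We write $\mu_\gamma$ for the centred normal law of variance $1/\lambda(\gamma)$. Test functions are always measurable.

\section{Main results and an application to sample means}\label{sec:main}

Fix $d\leq N$ and let $\bar g$ be the vector $g$ without its $d$-th coordinate. The decoupled Hamiltonian is
\begin{equation}\label{eq:Hd}
H_d(g):=N\sum_{i\neq d}\gamma_i\frac{g_i^2}{\|\bar g\|^2}-(v-\gamma_d)g_d^2.
\end{equation}
Let $\langle\cdot\rangle_d$ be the expectation under the probability density $p_d(g)\propto\exp(-\|g\|^2/2+\theta H_d(g))$. Under $p_d$, the spin $g_d$ has law $\mu_{\gamma_d}$ and is independent of $\bar g$. The following is the main theorem of \cite{barbier}, with the constant made explicit.

\begin{theorem}[Decoupling, Barbier--S\'aenz]\label{thm:main}
Let $\theta\in T_\rho$ and $K(\theta):=\max\{6,\,4|\theta|/\kappa,\,12|\theta|\tilde\gamma/\kappa\}$. For all $N$, all $d\leq N$ and all bounded $f:\R^N\to\R$,
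\[
\big|\langle f(g)\rangle-\langle f(g)\rangle_d\big|\leq K(\theta)\,\|f\|_\infty\,\tilde a_N.
\]
\end{theorem}

Their result on finite marginals follows, with a constant linear in the number of spins.

\begin{corollary}[Finite marginals]\label{cor:marginals}
Let $\theta\in T_\rho$. For distinct $d_1,\dots,d_k\leq N$ and bounded $f:\R^k\to\R$,
\[
\Big|\langle f(g_{d_1},\dots,g_{d_k})\rangle-\int f\,d(\mu_{\gamma_{d_1}}\otimes\dots\otimes\mu_{\gamma_{d_k}})\Big|\leq 2kK(\theta)\,\|f\|_\infty\,\tilde a_N.
\]
\end{corollary}

These bounds are informative because $a_N\to0$, which is deduced in \cite{barbier} from the free energy formula. We prove it directly and with a rate.

\begin{proposition}[Rate for the energy]\label{prop:energy}
Let $\theta\in T_\rho$. There is $K_1$, depending only on $\theta,\rho,\tilde\gamma$, such that
\[
\tilde a_N\leq K_1\big(N^{-1/2}+W_1(\rho_N,\rho)\big).
\]
\end{proposition}

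The identity behind this proposition also gives a variance bound.

\begin{theorem}[Poincar\'e inequality]\label{thm:poincare}
Let $\theta\in T_\rho$. There is $K_2$, depending on $\theta$ and on the sequence of spectra but not on $N$, such that every $\mathcal C^1$ function $f:\R^N\to\R$ with $\langle f^2\rangle<\infty$ satisfies
\[
\big\langle(f-\langle f\rangle)^2\big\rangle\leq K_2\big\langle\|\nabla f\|^2\big\rangle.
\]
\end{theorem}

\begin{remark}[The second theorem of \cite{barbier}]
For $2(9+\sqrt{17})\tilde\gamma|\theta|<1$, the arXiv version of \cite{barbier} bounds this variance by $K\|f\|_\infty\langle\|\nabla f\|^2\rangle'$. There $\langle\cdot\rangle'$ comes from a strictly concave Hamiltonian equal to $H_N$ outside a ball. We do not prove that literal statement, which needs amending: its two sides scale differently under $f\mapsto tf$, and $H_N$ is constant along rays. Theorem~\ref{thm:poincare} is its scale-invariant form, with no auxiliary measure. It covers every non-zero $\theta$ in that range, since $S_{max}\geq1/\tilde\gamma$ and $S_{min}\leq-1/\tilde\gamma$. At $\theta=0$ the bound is the gaussian Poincar\'e inequality.
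\end{remark}

\paragraph{Application to sample means.}
As in \cite{barbier}, let $F(g):=N^{-1}\sum_{i\leq N}f(g_i)$, where $f$ is $\mathcal C^1$, $|f'|\leq1$ and $f(0)=0$. By Theorem~\ref{thm:poincare}, the variance of $F$ is at most $K_2/N$, and $\langle g_d^2\rangle\leq K_2$ because $g_d$ is centred. Cauchy--Schwarz and Theorem~\ref{thm:main} give
\[
\Big|\langle f(g_d)\rangle-\int f\,d\mu_{\gamma_d}\Big|^2\leq\int g_d^2\,(p+p_d)\int|p-p_d|\leq(K_2+\kappa^{-1})K(\theta)\,\tilde a_N.
\]
The map $\gamma\mapsto\int f\,d\mu_\gamma$ is Lipschitz on $[0,\tilde\gamma]$. So by Proposition~\ref{prop:energy}, for every $\theta\in T_\rho$,
\[
\Big\langle\Big(F(g)-\iint f(x)\,\mu_\gamma(dx)\,\rho(d\gamma)\Big)^2\Big\rangle=O\big(N^{-1/2}+W_1(\rho_N,\rho)\big).
\]

\section{Technical results}\label{sec:technical}

From now on $\theta\in T_\rho$ is fixed. Since $\partial_iH_N=2Ng_i(\gamma_i-h_N)/\|g\|^2$, for $g\neq0$ we have
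\begin{equation}\label{eq:score}
\partial_ip=-g_i(\lambda_i+r_i)\,p,\qquad r_i:=2\theta(h_N-v)+2\theta(h_N-\gamma_i)\Big(\frac N{\|g\|^2}-1\Big).
\end{equation}
The last term of $r_i$ is controlled by a standard fact, also used in \cite{barbier}.

\begin{lemma}[Law of the norm]\label{lem:norm}
Under $\langle\cdot\rangle$, the variable $\|g\|^2$ is independent of $s$ and has the $\chi^2$ law with $N$ degrees of freedom. In particular, $\langle|N/\|g\|^2-1|\rangle\leq3/\sqrt N$ for $N\geq8$.
\end{lemma}

\begin{proof}
The first claim follows from polar coordinates, as $H_N$ depends only on $s$. The first two inverse moments of this $\chi^2$ law are $1/(N-2)$ and $1/((N-2)(N-4))$. So for $N\geq8$,
\[
\Big\langle\Big(\frac N{\|g\|^2}-1\Big)^2\Big\rangle=\frac{2N+8}{(N-2)(N-4)}\leq\frac{3N}{(3N/4)(N/2)}=\frac8N.\qedhere
\]
\end{proof}

\subsection{Comparison with a gaussian on a line}

\begin{lemma}[One-dimensional comparison]\label{lem:line}
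Let $\lambda>0$, let $r:\R\to\R$ be continuous, and let $u:\R\to(0,\infty)$ solve $u'(x)=-x(\lambda+r(x))u(x)$. Then
\[
\int_\R\big|u(x)-u(0)e^{-\lambda x^2/2}\big|\,dx\leq\frac1\lambda\int_\R|r(t)|\,u(t)\,dt.
\]
\end{lemma}

\begin{proof}
The derivative of $e^{\lambda t^2/2}u(t)$ is $-te^{\lambda t^2/2}r(t)u(t)$. For $x\geq0$, integrating it over $[0,x]$ and using $t\leq x$ gives
\[
\big|u(x)-u(0)e^{-\lambda x^2/2}\big|\leq xe^{-\lambda x^2/2}\int_0^xe^{\lambda t^2/2}|r(t)|\,u(t)\,dt.
\]
Integrate over $x\geq0$ and exchange the two integrals. Since $\int_t^\infty xe^{-\lambda x^2/2}dx=\lambda^{-1}e^{-\lambda t^2/2}$, this gives the inequality with $[0,\infty)$ in place of $\R$ on both sides. The negative half-line follows by reflection.
\end{proof}

\subsection{Integration by parts for the energy}

This subsection is not needed for Theorem~\ref{thm:main} or Corollary~\ref{cor:marginals}. Let $\nabla_S$ be the gradient on $S^{N-1}$, viewed as a vector in $\R^N$, and set
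\[
A:=\operatorname{diag}(\lambda_1,\dots,\lambda_N),\qquad Y:=2\theta(h_N-v)=1-s^\intercal As,\qquad\varepsilon_N:=\frac1N+W_1(\rho_N,\rho).
\]

\begin{lemma}[Energy against a test function]\label{lem:ibp}
There is $C$, depending only on $\theta,\rho,\tilde\gamma$, such that every smooth function $\psi=\psi(s)$ on $S^{N-1}$ satisfies
\[
|\langle Y\psi\rangle|\leq C\varepsilon_N\langle|\psi|\rangle+\frac CN\big\langle\|\nabla_S\psi\|\big\rangle.
\]
\end{lemma}

\begin{proof}
Let $\phi=\phi(s)$ be smooth. Then $\partial_i(g_i\phi)=\phi+s_i(\nabla_S\phi)_i$ is bounded. Integrating by parts in $g_i$, on lines that miss the origin, and using \eqref{eq:score}, we get
\[
\big\langle\phi+s_i(\nabla_S\phi)_i\big\rangle=\big\langle\phi\,g_i^2(\lambda_i+r_i)\big\rangle=N\big\langle\phi\,s_i^2(\lambda_i+Y)\big\rangle.
\]
The second equality holds because
\[
g_i^2(\lambda_i+r_i)=s_i^2\big[\|g\|^2(\lambda_i+Y)+2\theta(h_N-\gamma_i)(N-\|g\|^2)\big],
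\]
and $\|g\|^2$ has mean $N$ and is independent of $s$. Divide by $N\lambda_i$ and sum over $i$. With $w:=s^\intercal A^{-1}s$, this gives
\begin{equation}\label{eq:ibp}
\langle Yw\phi\rangle=\Big(\frac1N\sum_{i\leq N}\frac1{\lambda_i}-1\Big)\langle\phi\rangle+\frac1N\big\langle A^{-1}s\cdot\nabla_S\phi\big\rangle.
\end{equation}
By \eqref{eq:kappa}, the coefficient of $\langle\phi\rangle$ is $\int\lambda(\gamma)^{-1}(\rho_N-\rho)(d\gamma)$, whose absolute value is at most $2|\theta|\kappa^{-2}W_1(\rho_N,\rho)$. To conclude, take $\phi=\psi/w$ in \eqref{eq:ibp} and use the bounds $1/w\leq\max_{[0,\tilde\gamma]}\lambda$, $\|A^{-1}s\|\leq1/\kappa$ and $\|\nabla_Sw\|\leq2/\kappa$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main} by integration along lines}\label{sec:proof-main}

For $N<8$ the bound is trivial, since then $K(\theta)\tilde a_N\geq2$. Let $N\geq8$, write $g=(g_d,\bar g)$, and define
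\[
q(g):=p(0,\bar g)\,e^{-\lambda_dg_d^2/2}.
\]
By \eqref{eq:Hd} we have $H_d(g)=H_N(0,\bar g)-(v-\gamma_d)g_d^2$, so $q$ is a constant multiple of $p_d$. Therefore
\[
\int|q-p_d|=\Big|\int q-1\Big|=\Big|\int(q-p)\Big|\leq\int|p-q|.
\]
For each $\bar g\neq0$, equation \eqref{eq:score} shows that Lemma~\ref{lem:line} applies to $u=p(\cdot,\bar g)$, with $\lambda=\lambda_d$ and $r=r_d(\cdot,\bar g)$. Integrating its conclusion over $\bar g$ gives $\int|p-q|\leq\langle|r_d|\rangle/\lambda_d$. Since $\lambda_d\geq\kappa$, $\langle|h_N-v|\rangle\leq\sqrt{a_N}$ and $|h_N-\gamma_d|\leq\tilde\gamma$, Lemma~\ref{lem:norm} yields
\[
\int|p-p_d|\leq2\int|p-q|\leq\frac2\kappa\langle|r_d|\rangle\leq\frac{4|\theta|}\kappa\Big(\sqrt{a_N}+\frac{3\tilde\gamma}{\sqrt N}\Big)\leq K(\theta)\,\tilde a_N.
\]
As $|\langle f\rangle-\langle f\rangle_d|\leq\|f\|_\infty\int|p-p_d|$, the theorem is proved.\qed

\begin{proof}[Proof of Corollary~\ref{cor:marginals}]
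For bounded $f:\R^N\to\R$, let $P_df$ be obtained by integrating the $d$-th coordinate against $\mu_{\gamma_d}$. Then $\|P_df\|_\infty\leq\|f\|_\infty$ and $\langle f-P_df\rangle_d=0$. Theorem~\ref{thm:main} gives $|\langle f\rangle-\langle P_df\rangle|\leq2K(\theta)\|f\|_\infty\tilde a_N$. Apply $P_{d_1},\dots,P_{d_k}$ in turn and add the $k$ errors.
\end{proof}

\subsection{Proof of Proposition \ref{prop:energy} by testing the energy against itself}

Take $\psi=Y$ in Lemma~\ref{lem:ibp}. Since $\|\nabla_SY\|\leq4|\theta|\tilde\gamma$,
\[
\langle Y^2\rangle\leq C\varepsilon_N\langle|Y|\rangle+\frac{4C|\theta|\tilde\gamma}N\leq\frac{\langle Y^2\rangle}2+\frac{C^2\varepsilon_N^2}2+\frac{4C|\theta|\tilde\gamma}N.
\]
Hence $4\theta^2a_N=\langle Y^2\rangle\leq C^2\varepsilon_N^2+8C|\theta|\tilde\gamma/N$, which implies the claim.\qed

\subsection{Proof of Theorem \ref{thm:poincare} by Bochner's formula}

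We use the following standard facts \cite[Chapter 4 and Appendix C]{bgl}. Let $\nu$ be a probability measure on $S^{N-1}$ with density proportional to $e^{-V}$, where $V$ is smooth, and let $L:=\Delta_S-\nabla_SV\cdot\nabla_S$. Then $-L$ has a smallest positive eigenvalue $\ell_N$, with a smooth eigenfunction, and $\operatorname{Var}_\nu(\phi)\leq\ell_N^{-1}\int\|\nabla_S\phi\|^2d\nu$ for every $\mathcal C^1$ function $\phi$. For smooth $\phi$, the integrated Bochner formula reads
\begin{equation}\label{eq:bochner}
\int(L\phi)^2d\nu=\int\Big(\|\nabla_S^2\phi\|_{\mathrm{HS}}^2+(N-2)\|\nabla_S\phi\|^2+\nabla_S^2V(\nabla_S\phi,\nabla_S\phi)\Big)d\nu.
\end{equation}
We also use the gaussian Poincar\'e inequality: under the standard normal law, the variance of a Lipschitz function is at most the mean of the squared norm of its gradient.

Let $\nu$ be the law of $s$ under $\langle\cdot\rangle$, for which $V=\frac N2s^\intercal As$. Differentiating twice along a great circle gives, for every tangent vector $e$,
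\[
\nabla_S^2V(e,e)=N\big(e^\intercal Ae-(s^\intercal As)\|e\|^2\big)\geq N(\kappa-1+Y)\|e\|^2.
\]
Take $\phi$ with $-L\phi=\ell_N\phi$ and $\langle\|\nabla_S\phi\|^2\rangle=1$, so that $\langle(L\phi)^2\rangle=\ell_N$. Put $\psi:=\|\nabla_S\phi\|^2$ and $M:=\langle\|\nabla_S^2\phi\|_{\mathrm{HS}}^2\rangle^{1/2}$. By Cauchy--Schwarz, $\langle\|\nabla_S\psi\|\rangle\leq2M$. Formula \eqref{eq:bochner} and Lemma~\ref{lem:ibp} now give
\begin{align*}
\ell_N&\geq M^2+N\kappa-2+N\langle Y\psi\rangle\\
&\geq M^2-2CM+N(\kappa-C\varepsilon_N)-2\;\geq\;N(\kappa-C\varepsilon_N)-2-C^2.
\end{align*}
Since $\varepsilon_N\to0$ and each $\ell_N$ is positive, $K_2:=\sup_N\max\{1,N/\ell_N\}$ is finite.

It remains to include the radius $R:=\|g\|$, which is independent of $s$. Suppose first that $f$ has compact support. Let $\hat f(s):=\mathbb E_Rf(Rs)$, and let $\Pi_s$ be the orthogonal projection onto $s^\perp$. By Lemma~\ref{lem:norm} and the gaussian Poincar\'e inequality applied to $x\mapsto f(\|x\|s)$, the conditional variance of $f$ given $s$ is at most $\mathbb E_R(s\cdot\nabla f(Rs))^2$. Moreover, since $\mathbb E_RR^2=N$,
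\[
\|\nabla_S\hat f(s)\|^2=\big\|\mathbb E_R[R\,\Pi_s\nabla f(Rs)]\big\|^2\leq N\,\mathbb E_R\|\Pi_s\nabla f(Rs)\|^2.
\]
Adding the mean conditional variance and $\operatorname{Var}_\nu(\hat f)$, we obtain
\[
\big\langle(f-\langle f\rangle)^2\big\rangle\leq\big\langle(s\cdot\nabla f)^2\big\rangle+\frac N{\ell_N}\big\langle\|\Pi_s\nabla f\|^2\big\rangle\leq K_2\big\langle\|\nabla f\|^2\big\rangle.
\]
For general $f$ we may assume $\langle\|\nabla f\|^2\rangle<\infty$. Apply the bound to $f(g)\eta(g/n)$, where $\eta$ is smooth, compactly supported and equal to $1$ near the origin, and let $n\to\infty$ by dominated convergence.\qed

\end{document}
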